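\documentclass[10pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\SC}{\mathfrak{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
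\DeclareMathOperator{\Ric}{Ric}

\title{All heat coefficients of non minimal Laplace type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P=-(u\,g^{\mu\nu}\widehat\nabla_\mu\widehat\nabla_\nu+N^\mu\widehat\nabla_\mu+q)$ act on a vector bundle over a closed Riemannian manifold of dimension $d$, where $u$ is a positive invertible endomorphism. Iochum and Masson obtained the local heat coefficient $\calR_4$ of $P$ by computer, as a sum of 194 terms. We prove a covariant, non-recursive formula for every $\calR_{2m}$, in which the dimension enters only through the function $y^{d/2-m-1}$ and the factor $(4\pi)^{-d/2}$. It gives $\calR_4$ by hand, in 23 terms. For an arbitrary positive leading symbol, we give a closed formula containing one integral over a sphere, and deduce that Polterovich's formula for minimal operators remains true as a limit. Finally, we determine exactly which coefficients are $u$-factorizable, and so prove a conjecture of Iochum and Masson.
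\end{abstract}

\section{An introduction to the method}

Consider a closed Riemannian manifold $(M,g)$ of dimension $d$ and a hermitean vector bundle $V\to M$ of rank $N$ with a connection $\nabla$. Write $\hn$ for $\nabla$ coupled to the Levi-Civita connection, and $\hD:=g^{\mu\nu}\hn_\mu\hn_\nu$. We study
\begin{equation}\label{P}
P=-(u\,\hD+N^\mu\hn_\mu+q),
\end{equation}
where $u,N^\mu,q$ take values in $\End(V)$ and $u$ is positive and invertible. The diagonal of the kernel of $e^{-tP}$ has an expansion $\sum_{r\ge0}t^{(r-d)/2}\,\calR_r(x)$ as $t\downarrow0$, so the coefficients of $\Tr\,ae^{-tP}$ are $a_r(a,P)=\int_M\tr[a\,\calR_r]\,\mathrm{dvol}_g$. The sections $\calR_r$ vanish for odd $r$, and our aim is to compute all the others.

We start from the following classical result, see \cite{Se} and \cite[Sections 1.7--1.8]{Gi}. It holds for any second order operator whose leading symbol $H(x,\xi)$ is positive definite for $\xi\ne0$; for \eqref{P}, $H=|\xi|_g^2\,u$. Take a trivialization of $V$ and a chart with $g_{\mu\nu}(0)=\delta_{\mu\nu}$. Let $\sigma_P$ be the full symbol of $P$ and let $a\,\#\,b:=\sum_\alpha\frac{(-\ii)^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha a\;\partial_x^\alpha b$. Then $\sigma_P+\lambda$ has a two-sided formal $\#$-inverse $\fb=\sum_{r\ge0}\fb_r$. The term $\fb_r(x,\xi,\lambda)$ is homogeneous of order $-2-r$ in $(\xi,\lambda^{1/2})$, and is a finite sum of products of factors $(H+\lambda)^{-1}$ and polynomials in $\xi$. Moreover
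\begin{equation}\label{seeley}
\calR_r(0)=\frac1{(2\pi)^d}\int_{\mathbb R^d}\dd\xi\;e_r(1,\xi),\qquad
e_r(t,\xi):=\frac1{2\pi\ii}\oint\dd\lambda\;e^{t\lambda}\,\fb_r(0,\xi,\lambda),
\end{equation}
where the contour surrounds the spectrum of $-H(0,\xi)$.

The difficulty in using \eqref{seeley} is that $u$ commutes neither with its derivatives nor with the other coefficients. Iochum and Masson dealt with it by propagating derivatives through a family of universal operators $X_{\alpha,k}$. They found $\calR_2$ in \cite{IM1,IM2} and, with a computer, $\calR_4$ in \cite{IM3}. For $N^\mu=0$ the latter has 194 terms, with coefficients polynomial in $d$, and they asked what structure lies behind it \cite[Remark 7.1]{IM3}. On noncommutative tori, where there is no background curvature, $a_4$ was computed for $d=2$ by Connes and Fathizadeh \cite{CF}. Van Nuland, Sukochev and Zanin \cite{NSZ} then gave a recursive formula for all orders and dimensions, which expands into 1046 terms at order 4 and 140845 terms at order 6. Algorithms and low order results for other non minimal operators can be found in \cite{AB,BW,BKW,BS}. To our knowledge, closed formulae at all orders were available only for scalar leading symbols \cite{Po,We}.

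Our method rests on the identity
\begin{equation}\label{idea}
(P+\lambda)^{-1}=(L+\lambda v)^{-1}\,v,\qquad v:=u^{-1},\quad L:=vP.
\end{equation}
The operator $L$ is minimal, and $\lambda v$ is a potential. Once this potential is frozen at a point, the $\xi$-integral involves only a scalar Gaussian, and Wick's formula does all the propagations of derivatives at once.

Several tools come from the theory of minimal operators. The Gaussian contractions are those of the worldline formalism \cite{Sch}. The derivative expansion of the heat kernel with a matrix potential, to which \eqref{idea} connects our problem, was computed up to four derivatives by Salcedo \cite{Sa}. The use of weighted integrals over simplices as spectral functions is close to the work of Liu \cite{Liu}.

Sections \ref{sec-univ} and \ref{sec-nc} introduce the universal objects and the Taylor series of $P$. The formula for all $\calR_{2m}$ is Theorem \ref{main}. It comes in two forms: one uses the operators and arguments of \cite{IM3}, and the other has coefficients independent of $d$. Section \ref{sec-R4} writes out $\calR_2$ and $\calR_4$. In Section \ref{sec-H} we remove the assumption $H=|\xi|_g^2\,u$. Section \ref{sec-fact} proves the conjecture on $u$-factorizability stated in the conclusion of \cite{IM1}.

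\section{The universal operators and polynomials}\label{sec-univ}

\subsection{The operators $X_{\alpha,k}$ and $Z_\psi$}

Let $\calA:=M_N(\mathbb C)$ and let $u\in\calA$ be positive and invertible. As in \cite{IM3}, a function $f$ of $k+1$ positive variables defines
\[
\pi_f[b_1\ot\dots\ot b_k]:=\sum f(r_0,\dots,r_k)\,E_0b_1E_1\cdots b_kE_k,\qquad b_i\in\calA,
\]
where each $r_\ell$ runs over the spectrum of $u$ and $E_\ell$ is the corresponding projection. Let
\[
\Delta_k:=\{1=s_0\ge s_1\ge\dots\ge s_k\ge s_{k+1}=0\},\qquad t_\ell:=s_\ell-s_{\ell+1},
\]
with the measure $\dd s=\dd s_1\cdots\dd s_k$; the simplex $\Delta_0$ is a point of mass one. We need two averages,
\[
C:=\sum_{\ell=0}^kt_\ell\,r_\ell,\qquad \rho:=\sum_{\ell=0}^kt_\ell/r_\ell .
\]
The operators of \cite{IM3} are $X_{\alpha,k}:=\pi_{I_{\alpha,k}}$ with $I_{\alpha,k}:=\int_{\Delta_k}\dd s\;C^{-\alpha}$.

\begin{definition}
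For a smooth function $\psi$ on $(0,\infty)$ and a polynomial map $W:\Delta_k\to\calA^{\ot k}$, let
\[
Z_\psi[W]:=\int_{\Delta_k}\dd s\;\pi_{\psi(\rho)}[W(s)].
\]
This is extended linearly to sums of terms with different values of $k$.
\end{definition}

For $n=(n_0,\dots,n_k)\in\mathbb N^{k+1}$ we write $t^n=\prod t_\ell^{n_\ell}$, $n!=\prod n_\ell!$ and $|n|=\sum n_\ell$.

\begin{lemma}\label{lem-proj}
For $\psi(y)=y^\gamma$ with $\gamma\in\mathbb R$, and $K:=k+|n|$,
\[
Z_\psi[t^n\,u^{-1}b_1\ot\dots\ot u^{-1}b_k]\,u^{-1}
=n!\;X_{\gamma+K+1,K}[u^{\ot n_0}\ot b_1\ot u^{\ot n_1}\ot\dots\ot b_k\ot u^{\ot n_k}].
\]
\end{lemma}

\begin{proof}
The linear map $(\tau_\ell)\mapsto(r_\ell\tau_\ell)$ of $\mathbb R_+^{k+1}$ induces the bijection $t_\ell\mapsto t_\ell r_\ell/C$ of the simplex. Its Jacobian is $r_0\cdots r_k\,C^{-k-1}$, and it pulls $\rho$ back to $1/C$. Hence
\begin{equation}\label{proj}
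\int_{\Delta_k}\dd s\;t^n\rho^\gamma=\prod_\ell r_\ell^{\,n_\ell+1}\int_{\Delta_k}\dd s\;t^n\,C^{-\gamma-K-1}.
\end{equation}
The subdivisions of an interval of length $t_\ell$ into $n_\ell+1$ pieces have volume $t_\ell^{n_\ell}/n_\ell!$, so
\begin{equation}\label{repeat}
\frac1{n!}\int_{\Delta_k}\dd s\;t^n\,C^{-\alpha}=I_{\alpha,K}(\underbrace{r_0,\dots,r_0}_{n_0+1},\dots,\underbrace{r_k,\dots,r_k}_{n_k+1}).
\end{equation}
Inserting an argument $u$ at the place of $E_\ell$ repeats the variable $r_\ell$ and multiplies by $r_\ell$. The $k+1$ factors $u^{-1}$ cancel the remaining product $r_0\cdots r_k$.
\end{proof}

\subsection{The Wick polynomials}

A differential operator on $\mathbb R^d$ with $\calA$-valued polynomial coefficients is written $B=B(x,\partial)$, with the $x$'s to the left of the $\partial$'s. This defines a polynomial $B(x,\eta)$. The monomial $x^\alpha\partial^\beta$ is said to have \emph{degree} $|\alpha|-|\beta|$. We write $\partial^2:=\sum_a\partial_a^2$.

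\begin{definition}\label{def-wick}
Let $G_{ij}=G_{ji}:=(1-s_i)\,s_j$ for $i\le j$, and
\[
\Omega_k:=\sum_{i,j=1}^k\Big(G_{ij}\,\partial_{x_i}\!\cdot\partial_{x_j}+(s_i-\mathbf 1_{i\le j})\,\partial_{x_i}\!\cdot\partial_{\eta_j}-\tfrac14\,\partial_{\eta_i}\!\cdot\partial_{\eta_j}\Big).
\]
The bracket of the word $B_1\ot\dots\ot B_k$ is the $\calA^{\ot k}$-valued polynomial in $s$
\[
\langle B_1\ot\dots\ot B_k\rangle:=e^{\Omega_k}\,B_1(x_1,\eta_1)\ot\dots\ot B_k(x_k,\eta_k)\big|_{x_i=\eta_i=0}.
\]
\end{definition}

In other words, one sums over all pairings of the variables. A pair contributes a Kronecker symbol on its two indices, multiplied by
\begin{equation}\label{pairs}
x_ix_j\to2G_{ij},\qquad x_i\eta_j\to s_i-1\ \ (i\le j),\qquad x_i\eta_j\to s_i\ \ (i>j),\qquad\eta_i\eta_j\to-\tfrac12 .
\end{equation}

\begin{lemma}\label{lem-wick}
Let $B_1,\dots,B_k$ be homogeneous, of total degree $\delta$, and let $\tau>0$. If the matrix coefficients of $B_i$ are kept in the $i$-th factor of $\calA^{\ot k}$, the kernel at $(0,0)$ of
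\begin{equation}\label{chain}
e^{\tau t_0\partial^2}B_1\,e^{\tau t_1\partial^2}\cdots B_k\,e^{\tau t_k\partial^2}
\end{equation}
is $(4\pi\tau)^{-d/2}\,\tau^{\delta/2}\,\langle B_1\ot\dots\ot B_k\rangle$.
\end{lemma}

\begin{proof}
By linearity and scaling, we may take scalar operators and $\tau=1$. Move all exponentials to the right using $e^{t\partial^2}x=(x+2t\partial)\,e^{t\partial^2}$. Since $t_0+\dots+t_{i-1}=1-s_i$, the kernel is the value at $x=0$ of
\[
(4\pi)^{-d/2}\,B_1\big(x+2(1-s_1)\partial,\partial\big)\cdots B_k\big(x+2(1-s_k)\partial,\partial\big)\,e^{-|x|^2/4}.
\]
The operators $D_a:=x^a+2\partial_a$ commute with each other, annihilate $e^{-|x|^2/4}$, and satisfy $[D_a,x^b]=2\delta_{ab}$. We have
\[
x+2(1-s_i)\partial=s_i\,x+(1-s_i)D,\qquad\partial=\tfrac12(D-x).
\]
In a product of factors $\alpha x+\beta D$, the $x$-part of the leftmost factor vanishes at $0$, and its $D$-part can be commuted to the right. By induction, the value is a sum over pairings, in which $\alpha x+\beta D$ paired with a later factor $\alpha'x+\beta'D$ gives $2\beta\alpha'$. These are the values \eqref{pairs}.
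\end{proof}

\section{Normal coordinates}\label{sec-nc}

The formulae of this section are classical, see for instance \cite{MSV}. We use the conventions of \cite{IM3}: $R(X,Y)=[\hn_X,\hn_Y]-\hn_{[X,Y]}$ on vector fields, $\SC$ is the scalar curvature (positive on spheres), and $F$ is the curvature of $\nabla$. Latin indices refer to an orthonormal basis $(e_a)$ at a fixed point, and are summed when repeated.

Take normal coordinates $x$ centered at this point, and trivialize all bundles by parallel transport along rays. With $\hn_x^{\,n}:=x^{a_1}\cdots x^{a_n}\hn_{a_1}\cdots\hn_{a_n}$, any tensor $T$, such as $u$, $N^\mu$, $q$ or $F$, has the Taylor series
\begin{equation}\label{taylor}
T(x)=\sum_{n\ge0}\tfrac1{n!}\,\hn_x^{\,n}T,
\end{equation}
where the derivatives are taken at the origin. Let $\theta(x)=\sum_n\theta_n(x)$ be the differential of the exponential map in this trivialization, split into homogeneous parts. Thus $(g_{ab})=\theta^{\mathsf T}\theta$. Let $\nabla_a=\partial_a+A_a$, and define matrices $J_n$, for $n\ge2$, by $J_n\,e:=\frac1{(n-2)!}(\hn_x^{\,n-2}R)(e,x)\,x$.

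\begin{lemma}\label{lem-nc}
With $\nu_i:=n_i+\dots+n_l$,
\[
\theta=1+\sum_{l\ge1}\;\sum_{n_1,\dots,n_l\ge2}\frac{(-1)^l\,J_{n_1}\cdots J_{n_l}}{\prod_{i=1}^l\nu_i(\nu_i+1)},\qquad
A_a=\sum_{i,j\ge0}\frac{(\hn_x^{\,i}F)(x,\theta_je_a)}{i!\,(i+j+2)} .
\]
Moreover $g^{ab}x^b=x^a$ and $x^aA_a=0$.
\end{lemma}

\begin{proof}
The last two relations are the Gauss lemma and the definition of the trivialization. The Jacobi equation for $\tau\mapsto\tau\,\theta(\tau x)e$ reads $n(n+1)\theta_n=-\sum_{i=2}^nJ_i\,\theta_{n-i}$, and iterating it gives the first formula. From $x^aA_a=0$ and $\theta x=x$ we get $(1+x\cdot\partial)A_a=F(x)(x,\theta e_a)$, which gives the second.
\end{proof}

Thus \eqref{taylor} and Lemma \ref{lem-nc} give, in covariant terms, the whole Taylor series of
\begin{equation}\label{Pn}
-P=u\,|g|^{-1/2}\nabla_a\,|g|^{1/2}g^{ab}\,\nabla_b+(\theta^{-1})^a{}_b\,N^b\,\nabla_a+q=:u(0)\,\partial^2+\sum_{n\ge1}P_n,
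\end{equation}
where $|g|=\det(g_{ab})$ and $P_n$ has degree $n-2$.

We call $\nabla_\mu+\frac12u^{-1}N_\mu$ the \emph{adapted connection}. In terms of it, see \cite[Lemma 3.1]{IM3},
\begin{equation}\label{adapted}
P=-u\,(\hD+Q),\qquad Q:=u^{-1}q-\tfrac12\hn_\mu(u^{-1}N^\mu)-\tfrac14\,u^{-1}N^\mu u^{-1}N_\mu .
\end{equation}
Applying the above construction to the adapted connection, and setting $v=u^{-1}$, we get
\begin{equation}\label{Yn}
-v\,|g|^{1/4}P\,|g|^{-1/4}=(\partial_a+A_a)\,g^{ab}\,(\partial_b+A_b)+Q+U,
\end{equation}
where $U:=-\partial_a(g^{ab}\partial_bf)-g^{ab}\,\partial_af\,\partial_bf$ and $f:=\frac14\log|g|=\frac12\tr\log\theta$.

\section{The closed formula}\label{sec-main}

From now on, $m\in\mathbb N$ is fixed and
\[
\varphi(y):=y^{d/2-m-1}.
\]
It is useful to allow a general multiplier in \eqref{idea}. In a chart with $g_{ab}(0)=\delta_{ab}$, let $w$ be a smooth $\calA$-valued function with $w(0)=u(0)^{-1}$. Expand
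\begin{equation}\label{letters}
-wP=\partial^2+\sum_{n\ge1}Y_n,\qquad w=w(0)+\sum_{n\ge1}w_n,
\end{equation}
where $Y_n$ has degree $n-2$ and $w_n$ has degree $n$. We regard $Y_n$ and $w_n$ as \emph{letters of weight $n$}, and define the finite sum
\begin{equation}\label{W}
W_{m,p}:=\sum\,\langle B_1\ot\dots\ot B_k\rangle
\end{equation}
over all words of total weight $2m$ in which exactly $p$ letters are of type $w_n$.

\begin{proposition}\label{prop}
At the origin, $(4\pi)^{d/2}\,\calR_{2m}=\sum_{p=0}^{2m}Z_{\varphi^{(p)}}[W_{m,p}]\;u^{-1}$.
\end{proposition}

\begin{proof}
For $\lambda>0$ and a symbol $a$, put
\[
\mathcal I(a):=\frac1{(2\pi)^d}\int_{\mathbb R^d}\dd\xi\;(-\partial_\lambda)^d\,a(0,\xi,\lambda).
\]
The $\lambda$-derivatives are there to ensure convergence. We compute $\mathcal I(\fb_{2m})$ in two ways. Let $\kappa:=m+1+d/2$.

\emph{Step 1.} The rational function $\lambda\mapsto\fb_{2m}(0,\xi,\lambda)$ vanishes at infinity, so it is the Laplace transform of $e_{2m}(t,\xi)$. By homogeneity $e_{2m}(t,\xi)=t^m\,e_{2m}(1,\sqrt t\,\xi)$, and $e_{2m}(1,\xi)$ is bounded by a polynomial times a Gaussian. Hence \eqref{seeley} gives
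\begin{equation}\label{side1}
\mathcal I(\fb_{2m})=\int_0^\infty\dd t\;t^{\,d+m-d/2}\,e^{-t\lambda}\;\calR_{2m}=\Gamma(\kappa)\,\lambda^{-\kappa}\,\calR_{2m}.
\end{equation}

\emph{Step 2.} Replace all symbols by their Taylor series in $x$, and give $x,\xi,\lambda$ the degrees $1,-1,-2$. We then deal with formal series whose degrees are bounded below and whose components are polynomial in $x$. These form an associative algebra under $\#$, and $\#$ adds degrees. In this algebra $\fb=\fc\,\#\,w$, where $\fc$ is the inverse of
\[
w\,(\sigma_P+\lambda)=\big(|\xi|^2+\lambda w(0)\big)-\sum_{n\ge1}\big(Y_n(x,\ii\xi)-\lambda w_n\big).
\]
The first term does not depend on $x$, and its inverse $\fc_0=(|\xi|^2+\lambda w(0))^{-1}$ has degree $2$. Both $Y_n$ and $\lambda w_n$ have degree $n-2$. By the Neumann series, the component of $\fc$ of degree $r+2$ is
\[
\fc_r=\sum(-\lambda)^p\;\fc_0\,\#\,B_1\,\#\,\fc_0\,\#\cdots\#\,B_k\,\#\,\fc_0 ,
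\]
where the sum is over the words of weight $r$, and $p$ counts their letters of type $w_n$.

At $x=0$, the difference $\fb_{2m}-\fc_{2m}\,w(0)$ is a combination of terms $\partial_\xi^\alpha\fc_{2m-|\alpha|}\,\partial^\alpha w(0)$ with $\alpha\ne0$. Now $\partial_\lambda^d\fc_r$ and its $\xi$-derivatives are $O(|\xi|^{-2-2d})$, so $\mathcal I$ vanishes on these total derivatives. Therefore $\mathcal I(\fb_{2m})=\mathcal I(\fc_{2m})\,u^{-1}$.

\emph{Step 3.} Fix a word of weight $2m$. Write the $\ell$-th factor $\fc_0$ as $\int_0^\infty\dd\tau_\ell\;e^{-\tau_\ell|\xi|^2}e^{-\tau_\ell\lambda w(0)}$, and set $\tau_\ell=\tau t_\ell$. The contribution of the word to $\fc_{2m}(0,\xi,\lambda)$ becomes
\[
\int_0^\infty\tau^k\,\dd\tau\int_{\Delta_k}\dd s\;\pi_{(-\lambda)^pe^{-\tau\lambda\rho}}\big[\Sigma(\tau,s,\xi)\big],
\]
where $\Sigma$ is the symbol of \eqref{chain} at $x=0$. The total degree of the letters is $\delta=2m-2(k-p)$, and $\Sigma$ is $\tau^{\delta/2}e^{-\tau|\xi|^2}$ times a polynomial in $(s,\sqrt\tau\,\xi)$. By Lemma \ref{lem-wick},
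\[
\frac1{(2\pi)^d}\int\dd\xi\;\Sigma=(4\pi)^{-d/2}\,\tau^{\,m-k+p-d/2}\,\langle B_1\ot\dots\ot B_k\rangle .
\]
Next, $(-\partial_\lambda)^d\big[(-\lambda)^pe^{-\tau\lambda\rho}\big]=\tau^{d-p}\,\partial_\rho^p\big[\rho^d\,e^{-\tau\lambda\rho}\big]$. The powers of $\tau$ add up to $\kappa-1>0$, so all the integrals converge absolutely. The $\tau$-integral is
\[
\partial_\rho^p\Big[\rho^d\int_0^\infty\dd\tau\;\tau^{\kappa-1}e^{-\tau\lambda\rho}\Big]=\Gamma(\kappa)\,\lambda^{-\kappa}\,\varphi^{(p)}(\rho).
\]
Summing over the words, $\mathcal I(\fc_{2m})=(4\pi)^{-d/2}\,\Gamma(\kappa)\lambda^{-\kappa}\sum_pZ_{\varphi^{(p)}}[W_{m,p}]$. It remains to compare with \eqref{side1}.
\end{proof}

There are two natural choices for $w$: the constant $u(0)^{-1}$, and the function $u^{-1}$.

\begin{theorem}\label{main}
Let $P$ be given by \eqref{P}, and let $d\ge1$ and $m\ge0$.

i) With $P_n$ defined by \eqref{Pn}, the section $(4\pi)^{d/2}\,\calR_{2m}$ is obtained from the polynomial
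\[
\sum_k\;\sum_{j_1+\dots+j_k=2m}\langle P_{j_1}\ot\dots\ot P_{j_k}\rangle ,
\]
written in any way in the variables $t_0,\dots,t_k$, by the substitution
\begin{equation}\label{subst}
t^n\,b_1\ot\dots\ot b_k\;\longmapsto\;n!\;X_{d/2-m+K,\,K}[u^{\ot n_0}\ot b_1\ot u^{\ot n_1}\ot\dots\ot b_k\ot u^{\ot n_k}],\qquad K=k+|n|.
\end{equation}

ii) Use the adapted connection and let $v=u^{-1}$. Let $Y_n$ be the component of degree $n-2$ of \eqref{Yn}, and $w_n=\frac1{n!}\hn_x^{\,n}v$. Then, with $W_{m,p}$ given by \eqref{W},
\begin{equation}\label{closed}
(4\pi)^{d/2}\,\calR_{2m}=\sum_{p=0}^{2m}Z_{\varphi^{(p)}}[W_{m,p}]\;u^{-1},\qquad\varphi(y)=y^{d/2-m-1}.
\end{equation}
Each $W_{m,p}$ is a finite sum of complete contractions of covariant derivatives of $R$, $F$, $Q$ and $v$. Its coefficients are polynomials in $s$ over $\mathbb Q$ which depend neither on $d$ nor on the rank of $V$.
\end{theorem}

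\begin{proof}
i) Take $w$ constant. Then $w_n=0$ and $Y_n=u(0)^{-1}P_n$. Apply Proposition \ref{prop}, then Lemma \ref{lem-proj} with $\gamma=d/2-m-1$.

ii) Extend $|g|^{1/4}$ from a neighborhood of the origin to a positive function on $M$. Conjugation by a scalar function does not change the diagonal of the heat kernel. So \eqref{closed} is Proposition \ref{prop} for $|g|^{1/4}P|g|^{-1/4}$ and $w=v$.

The numerical coefficients in Section \ref{sec-nc} and in \eqref{pairs} are rational and independent of $d$ and of the rank. Hence $d$ could only arise from a trace $\delta_{aa}$. By Lemma \ref{lem-nc}, every $x^a$ and every $\partial_a$ in a letter is contracted with an index of a covariant derivative of $R$, $F$, $Q$ or $v$: the only term of \eqref{Yn} without this property is $\partial^2$, which is not a letter. So each pair contracts two such indices, and no trace $\delta_{aa}$ occurs.
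\end{proof}

\begin{remark}
This accounts for the features of $\calR_4$ noticed in \cite[Section 7]{IM3}. The reduction rule \cite[Lemma 2.5]{IM3}, which makes the presentation non-unique, is the relation $t_0+\dots+t_k=1$. The sums over all insertions of $q$ occur because a constant letter takes part in no pairing. In the form \eqref{closed}, the only polynomials in $d$ are those produced by differentiating $\varphi$.
\end{remark}

\begin{corollary}
i) If the metric is Euclidean and $P=-u\,\partial^2$, then for $m\ge1$
\[
(4\pi)^{d/2}\,\calR_{2m}=\frac1{m!}\sum_{k=1}^{2m}Z_{\varphi^{(k)}}\Big[\Big(\sum_{i,j=1}^kG_{ij}\,\partial_{x_i}\!\cdot\partial_{x_j}\Big)^m\bigotimes_{i=1}^k\big(v(x_i)-v(0)\big)\Big|_{x_i=0}\Big]\,u^{-1}.
\]
ii) If $d$ is even, every $P$ of the form \eqref{P} satisfies $\calR_{d-2}(P)=\calR_{d-2}(u^{-1}P)\,u^{-1}$.
\end{corollary}

\begin{proof}
In i), all the $Y_n$ vanish. In ii), $\varphi=1$, so only $Z_1[W_{m,0}]$ survives in \eqref{closed}, and it is the same for $P$ and $u^{-1}P$.
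\end{proof}

For scalar $u$, part ii) is the conformal covariance of Parker and Rosenberg \cite{PR}.

\section{Results on $\calR_2$ and $\calR_4$}\label{sec-R4}

We first illustrate Theorem \ref{main} i). With $u_a:=\hn_au$, we have $P_1=x^au_a\,\partial^2+N^a\partial_a$. For $k=2$, $1-s_1=t_0$ and $s_2=t_2$, and \eqref{pairs} gives
\[
\langle P_1\ot P_1\rangle=(d+2)\big(\tfrac{d+4}2\,t_0t_2-t_0\big)\,u_a\ot u_a+\tfrac{d+2}2\,t_0\,u_a\ot N^a+\big(1-\tfrac{d+2}2\,t_2\big)N^a\ot u_a-\tfrac12\,N^a\ot N^a .
\]
After the substitution \eqref{subst}, these are exactly the six terms of \cite[Corollary 5.4]{IM3} that are quadratic in $(\hn u,N)$.

The second form is shorter. Below, $\hn$ and $F$ refer to the adapted connection, $v_{a_1\dots a_n}$ is the \emph{symmetrized} covariant derivative of $v=u^{-1}$, and $\tQ:=Q+\frac16\SC$.

\begin{theorem}\label{thm-R4}
For any $P$ of the form \eqref{P}, the section $\calR_2$ is given by \eqref{closed} with
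\[
W_{1,0}=\tQ,\qquad W_{1,1}=G_{11}\,v_{aa},\qquad W_{1,2}=2G_{12}\,v_a\ot v_a ,
\]
and $\calR_4$ is given by \eqref{closed} with
\begin{align*}
W_{2,0}={}&G_{11}\big(\hD Q+\tfrac15\hD\SC+\tfrac1{30}|R|^2-\tfrac1{30}|{\Ric}|^2+\tfrac12F_{ab}F_{ab}\big)+\tQ\ot\tQ,\\[1mm]
W_{2,1}={}&\tfrac12G_{11}^2\,v_{aabb}+G_{11}\,v_{aa}\ot\tQ+G_{22}\,\tQ\ot v_{aa}\\
&+2G_{12}\,v_a\ot\big(\hn_a\tQ+\tfrac13\hn_bF_{ab}\big)+2G_{12}\,\big(\hn_a\tQ-\tfrac13\hn_bF_{ab}\big)\ot v_a,\\[1mm]
W_{2,2}={}&G_{11}G_{22}\,v_{aa}\ot v_{bb}+2G_{12}^2\,v_{ab}\ot v_{ab}+2G_{11}G_{12}\,v_{aab}\ot v_b+2G_{12}G_{22}\,v_a\ot v_{abb}\\
&+2G_{23}\,\tQ\ot v_a\ot v_a+2G_{12}\,v_a\ot v_a\ot\tQ+2G_{13}\,v_a\ot\big(\tQ\,\delta_{ab}+F_{ab}-\tfrac13\Ric_{ab}\big)\ot v_b,\\[1mm]
W_{2,3}={}&2G_{11}G_{23}\,v_{aa}\ot v_b\ot v_b+2G_{22}G_{13}\,v_a\ot v_{bb}\ot v_a+2G_{33}G_{12}\,v_a\ot v_a\ot v_{bb}\\
&+4G_{12}G_{13}\,v_{ab}\ot v_a\ot v_b+4G_{12}G_{23}\,v_a\ot v_{ab}\ot v_b+4G_{13}G_{23}\,v_a\ot v_b\ot v_{ab},\\[1mm]
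W_{2,4}={}&4G_{12}G_{34}\,v_a\ot v_a\ot v_b\ot v_b+4G_{13}G_{24}\,v_a\ot v_b\ot v_a\ot v_b+4G_{14}G_{23}\,v_a\ot v_b\ot v_b\ot v_a .
\end{align*}
\end{theorem}

\begin{proof}
With $A^a:=g^{ab}A_b$, write \eqref{Yn} as $\partial^2+S+T$, where
\[
S:=Q+U+A^aA_a,\qquad T:=\partial_a\,(g^{ab}-\delta^{ab})\,\partial_b+2A^a\partial_a+(\partial_aA^a).
\]
Accordingly $Y_n=S_n+T_n$, with $S_1=T_1=0$. Lemma \ref{lem-nc} gives
\begin{align*}
&g^{ab}-\delta^{ab}=\tfrac13(J_2)_{ab}+O(|x|^3),\qquad A_a=\tfrac12x^bF_{ba}+\tfrac13x^b\,\hn_xF_{ba}+O(|x|^3),\\
&f=-\tfrac1{12}\Ric(x,x)-\tfrac1{24}(\hn_x\Ric)(x,x)+O(|x|^4).
\end{align*}
By the contracted Bianchi identity, $U=\frac16\SC+\frac16\hn_x\SC+O(|x|^2)$. Hence
\[
S_2=\tQ,\qquad S_3=\hn_x\tQ,\qquad\partial^2S_4=\hD Q+\partial^2U(0)+\tfrac12F_{ab}F_{ab},\qquad\partial_aA^a=\tfrac13x^a\,\hn_bF_{ab}+O(|x|^2).
\]

\emph{Words without $T$.} Their letters are functions, so the bracket is computed with $\exp(\sum G_{ij}\,\partial_{x_i}\!\cdot\partial_{x_j})$ alone. This gives all the displayed terms except those with $\hn_bF_{ab}$ and $F_{ab}-\frac13\Ric_{ab}$, provided that
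\begin{equation}\label{U}
\partial^2U(0)=\tfrac15\hD\SC+\tfrac1{30}|R|^2-\tfrac1{30}|{\Ric}|^2 .
\end{equation}

\emph{Words with $T$ at one end.} We have $(g^{ab}-\delta^{ab})x^b=0$ and $x^aA^a=0$. So $T$ acts on radial functions as multiplication by $\partial_aA^a$, and its entrywise formal transpose acts as multiplication by $-\partial_aA^a$. In the kernel of \eqref{chain} at $(0,0)$, the two outer exponentials are radial functions. Thus a last letter $T$ may be replaced by $\partial_aA^a$, and a first letter $T$ by $-\partial_aA^a$. It follows that $\langle T_n\rangle=0$, and that words beginning or ending with $T_2$ vanish. The words $w_1\ot T_3$ and $T_3\ot w_1$ give the two terms with $\hn_bF_{ab}$.

\emph{The remaining word.} Up to weight four, only $w_1\ot T_2\ot w_1$ is left. Here $T_2$ acts on the functions $x^b\chi$, where $\chi$ is radial and independent of $b$. Since $\partial_a(J_2)_{ab}=-\Ric_{ab}x^a$, we find
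\[
T_2\,(x^b\chi)=\big(F_{ab}-\tfrac13\Ric_{ab}\big)\,x^a\chi .
\]
So the bracket is $2G_{13}\,v_a\ot(F_{ab}-\frac13\Ric_{ab})\ot v_b$.

Finally, for the scalar Laplacian the formula just obtained reads $(4\pi)^{d/2}\calR_4=\frac16\partial^2U(0)+\frac1{72}\SC^2$. The classical value \cite[Section 4.1]{Gi} is $\frac1{30}\hD\SC+\frac1{180}(|R|^2-|{\Ric}|^2)+\frac1{72}\SC^2$, and this proves \eqref{U}.
\end{proof}

When $u$ is parallel and $N^\mu=0$, only $W_{2,0}$ remains, and $F$ commutes with $u$. Lemma \ref{lem-proj} then returns the eight terms found in \cite[Section 7.3]{IM3}.

\section{Arbitrary positive leading symbols}\label{sec-H}

In this section, $P$ is any second order operator whose leading symbol $H(x,\xi)=H^{\mu\nu}(x)\,\xi_\mu\xi_\nu$ is positive definite for $\xi\ne0$. We work in normal coordinates. Let $\beta_k(\xi)\in\calA^{\ot k}$ be the homogeneous part of degree $2k-2m$ in $\xi$ of the polynomial
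\begin{equation}\label{beta}
\exp\Big(-\ii\sum_{i<j}\partial_{\xi_i}\!\cdot\partial_{x_j}\Big)\bigotimes_{i=1}^k\big(H(0,\xi)-\sigma_P(x_i,\xi_i)\big)\Big|_{x_i=0,\ \xi_i=\xi}.
\end{equation}
We denote by $\dd\omega$ the uniform probability measure on $S^{d-1}$, and by $\pi^\omega$, $X^\omega_{\alpha,k}$ the operators of Section \ref{sec-univ} with $H(0,\omega)$ in place of $u$. The next formula is a variant of the Volterra expansion of \cite{IM1}, in which $H$ is frozen at the origin so that no derivative has to be propagated. Compare \cite{GS} for scalar symbols.

\begin{proposition}\label{prop-H}
With $(a)_n:=a(a+1)\cdots(a+n-1)$, we have at the origin
\[
(4\pi)^{d/2}\,\calR_{2m}=\sum_{k=m}^{4m}(d/2)_{k-m}\int_{S^{d-1}}\dd\omega\;X^\omega_{d/2-m+k,\,k}[\beta_k(\omega)].
\]
\end{proposition}

\begin{proof}
Let $B:=H(0,\xi)-e^{-\ii x\cdot\xi}Pe^{\ii x\cdot\xi}$, seen as a differential operator in $x$, and $\mathfrak r:=(H(0,\xi)+\lambda)^{-1}$. The equation $(\sigma_P+\lambda)\,\#\,\fb=1$ reads $\fb=\mathfrak r+\mathfrak rB\,\fb$. Give $x,\xi,\lambda$ the degrees $\frac12,-1,-2$. Then $\mathfrak rB$ raises degrees by at least $\frac12$. Hence $\fb=\sum_k(\mathfrak rB)^k\,\mathfrak r$ as a Taylor series, and only the terms with $k\le4m$ contribute to $\fb_{2m}(0,\xi,\lambda)$.

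By the composition formula for symbols, \eqref{beta} is $(B^k1)(0)$ with the matrix factors kept apart. As $\mathfrak r$ does not depend on $x$,
\[
\fb_{2m}(0,\xi,\lambda)=\sum_{k=m}^{4m}\pi^\omega_{\prod_\ell(|\xi|^2r_\ell+\lambda)^{-1}}[\beta_k(\xi)],\qquad\omega=\xi/|\xi| .
\]
The contour integral in \eqref{seeley} turns the product into $\int_{\Delta_k}\dd s\;e^{-|\xi|^2C}$. The radial integral of $|\xi|^{2k-2m}e^{-|\xi|^2C}$ is $\frac12\Gamma(d/2+k-m)\,C^{-(d/2+k-m)}$, and the sphere has volume $2\pi^{d/2}/\Gamma(d/2)$.
\end{proof}

The integral over the sphere and the spectral decomposition can both be eliminated, at the price of a limit.

\begin{theorem}\label{thm-polt}
Let $x\in M$, and choose $c>0$ such that $H(x,\xi)<2c\,|\xi|_g^2$ for all $\xi\ne0$. Then, for any $m\in\mathbb N$ and any smooth section $\phi$ of $V$,
\[
\calR_{2m}(x)\,\phi(x)=\frac{(-1)^m}{(4\pi c)^{d/2}}\;\lim_{K\to\infty}\;\sum_{j=0}^K\binom{K+d/2}{K-j}\,\frac{P^{\,j+m}\big(\operatorname{dist}(x,\cdot)^{2j}\,\phi\big)(x)}{(4c)^j\;j!\;(j+m)!}\,,
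\]
and the convergence is geometric.
\end{theorem}

For minimal operators and $c=1$, the sequence is eventually constant, and this is Polterovich's formula \cite{Po,We}.

\begin{proof}
We use normal coordinates centered at the given point. By linearity we may assume that $\phi$ does not vanish there, and then choose a trivialization in which $\phi$ is constant. For a smooth function $\psi$ on $(0,\infty)$, let
\[
\Lambda(\psi):=\sum_{k=m}^{4m}(-1)^{k-m}\int_{S^{d-1}}\dd\omega\int_{\Delta_k}\dd s\;\pi^\omega_{\psi^{(k-m)}(C)}[\beta_k(\omega)] .
\]
Proposition \ref{prop-H} says that $(4\pi)^{d/2}\calR_{2m}=\Lambda(y^{-d/2})$. The functional $\Lambda$ is continuous for the $C^{3m}$-norm on a compact subinterval of $(0,2c)$. In this norm, the Taylor polynomials of $y^{-d/2}$ at $c$ converge geometrically to $y^{-d/2}$. They are
\begin{equation}\label{taylorK}
c^{-d/2}\sum_{n=0}^K\frac{(d/2)_n}{n!}\Big(1-\frac yc\Big)^n=c^{-d/2}\sum_{j=0}^K\frac{(d/2)_j}{j!}\binom{K+d/2}{K-j}\Big(-\frac yc\Big)^j .
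\end{equation}

It remains to compute $\Lambda(y^j)$. Let $n=j+m$. The symbol of $P^n$ at $(0,\xi)$ is $\big((H(0,\xi)-B)^n\,1\big)(0)$. Expand it in powers of $B$, and use the Hermite--Genocchi formula
\[
\sum_{n_0+\dots+n_k=n-k}r_0^{n_0}\cdots r_k^{n_k}=\int_{\Delta_k}\dd s\;(y^n)^{(k)}\big|_{y=C}.
\]
This shows that the part $\sigma_j(\xi)$ of degree $2j$ of this symbol satisfies $\int\dd\omega\;\sigma_j(\omega)=(-1)^m\frac{(j+m)!}{j!}\,\Lambda(y^j)$. On the other hand, averaging over rotations,
\[
P^n(|x|^{2j})(0)=\sigma_j(-\ii\partial)\,|x|^{2j}=\Big(\int\dd\omega\;\sigma_j\Big)(-\partial^2)^j|x|^{2j}=(-4)^j\,j!\,(d/2)_j\int\dd\omega\;\sigma_j .
\]
Thus $\Lambda(y^j)=(-1)^{j+m}P^{\,j+m}(|x|^{2j})(0)\big/\big(4^j\,(d/2)_j\,(j+m)!\big)$. Applying $\Lambda$ to \eqref{taylorK} gives the result.
\end{proof}

\section{Results on $u$-factorizability}\label{sec-fact}

We return to \eqref{P}. Iochum and Masson asked in \cite{IM1} when a heat coefficient can be written without the spectral decomposition of $u$. Their method gives such a formula only when $d$ is even and $2m<d$ (or $m=0$). They conjectured that, in every dimension, some coefficient admits none. The issue is that non-factorizable terms may cancel, and we shall see that they sometimes do. We make the notion precise as follows.

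\begin{definition}
Fix $d$ and the rank of $V$. The section $\calR_{2m}$ is \emph{$u$-factorizable} if it is given in charts, for all $P$, by one finite sum of terms
\[
c\;h_0(u)\,B_1\,h_1(u)\cdots B_k\,h_k(u).
\]
Here the $h_i$ are functions on $(0,\infty)$, the $B_i$ are coefficients of $P$ or their partial derivatives, and the scalar $c$ depends only on the metric. The function $\tr\calR_{2m}$ is $u$-factorizable if it is the trace of such a sum. The number $a_{2m}(1,P)$ is $u$-factorizable if it is the integral of such a trace.
\end{definition}

We say that a function of $(r_0,r_1)$ has \emph{finite rank} if it is a finite sum of products $h_0(r_0)\,h_1(r_1)$.

\begin{lemma}\label{lem-rank}
For $n\in\mathbb N$ and $\alpha>0$, the function
\[
\Phi_{n,\alpha}(r_0,r_1):=\int_0^1\dd s\;s^n\,\big(sr_0+(1-s)r_1\big)^{-\alpha}
\]
has finite rank if and only if $\alpha$ is an integer and $\alpha\ge n+2$.
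\end{lemma}

\begin{proof}
If $\gamma=\alpha-n-2\in\mathbb N$, then \eqref{proj} shows that $\Phi_{n,\alpha}$ is a polynomial in $1/r_0$ and $1/r_1$.

Conversely, assume that $\Phi_{n,\alpha}$ has finite rank, and let
\[
\chi(z):=\Phi_{n,\alpha}(z,1)=(z-1)^{-n-1}\int_1^z\dd y\;(y-1)^n\,y^{-\alpha}.
\]
By homogeneity, the dilates of $\chi$ span a finite-dimensional space. This space is stable under $z\partial_z$, so $\chi$ is annihilated by a nonzero polynomial in $z\partial_z$. Hence $\chi$ continues holomorphically along every path in $\mathbb C\setminus\{0\}$. After one turn around the unit circle it has no pole at $z=1$, and so $\oint\dd y\,(y-1)^ny^{-\alpha}=0$. But this integral equals
\[
\frac{(-1)^n\,n!\,(e^{-2\pi\ii\alpha}-1)}{\prod_{j=0}^n(j+1-\alpha)}\quad\text{if }\alpha\notin\mathbb N,\qquad\quad
2\pi\ii\,(-1)^{n+1-\alpha}\binom n{\alpha-1}\quad\text{if }\alpha\in\{1,\dots,n+1\},
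\]
and neither value is zero.
\end{proof}

\begin{theorem}\label{thm-fact}
Assume that $V$ has rank at least $2$, and let $m\ge1$.

i) $\calR_{2m}$ is $u$-factorizable if and only if $d$ is even and $2m<d$.

ii) $\tr\calR_{2m}$ is $u$-factorizable if and only if either $d$ is even and $2m<d$, or $d=2m=2$. In the latter case,
\begin{equation}\label{d2}
4\pi\,\tr\calR_2=\tr\tQ+\tfrac16\,\hD\log\det u .
\end{equation}

iii) $a_{2m}(1,P)$ is $u$-factorizable if and only if $d$ is even and $2m\le d$.

In particular, the conjecture of \cite{IM1} holds: in any dimension, only finitely many coefficients are $u$-factorizable.
\end{theorem}

\begin{proof}
Factorizability passes from $\calR_{2m}$ to $\tr\calR_{2m}$, and from there to $a_{2m}(1,P)$. So the following six cases cover all the claims.

\emph{(a) $\calR_{2m}$ is factorizable when $d$ is even and $2m<d$.} Indeed, $\varphi$ is then a polynomial in \eqref{closed}.

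\emph{(b) $a_d(1,P)$ is factorizable.} We use the conformal index argument of \cite{BO,PR}. Let $L=u^{-1}P$ and $P(\tau):=u^\tau L$. Duhamel's formula gives $\partial_\tau\Tr e^{-tP(\tau)}=t\partial_t\Tr\big((\log u)\,e^{-tP(\tau)}\big)$, so
\[
\Tr e^{-tP}-\Tr e^{-tL}=t\,\partial_t\int_0^1\dd\tau\;\Tr\big((\log u)\,e^{-tP(\tau)}\big).
\]
The heat expansion is uniform in $\tau$, so the integral has an expansion in powers of $t$. A nonzero constant term on the left would produce a term in $\log t$ in it. Hence $a_d(1,P)=a_d(1,L)$. The density $\calR_d(L)$ is a polynomial in the coefficients of the minimal operator $L$ and their derivatives, so it is factorizable.

\emph{(c) Formula \eqref{d2} holds.} Here $\varphi(y)=1/y$. In the trace of \eqref{closed}, the first and last spectral values coincide. By Theorem \ref{thm-R4}, $W_{1,0}$ and $W_{1,1}$ contribute $\tr\tQ-\frac16\tr(uv_{aa})$. For $W_{1,2}$, put $y_\ell=1/r_\ell$, $s=t_0+t_2$ and $\rho=sy_0+(1-s)y_1$. Its contribution is
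\[
\sum_{r_0,r_1}\tfrac23\,y_0\int_0^1\frac{s^3\,\dd s}{\rho^3}\;\tr(E_0v_aE_1v_a)
=\sum_{r_0,r_1}\tfrac13\int_0^1\dd s\;\frac{y_0s^3+y_1(1-s)^3}{\rho^3}\;\tr(E_0v_aE_1v_a),
\]
by the symmetry of the trace. The last integrand is the derivative of
\[
\frac1{2y_0y_1}\Big(\frac{y_0^2s^3-y_1^2(1-s)^3}{\rho^2}-s\Big),
\]
so the integral equals $\frac12r_0r_1$ and the contribution is $\frac16\tr(uv_auv_a)$. All these terms are factorizable, and $\tr(uv_auv_a)-\tr(uv_{aa})=\hD\log\det u$.

\smallskip
For the negative statements, take a trivial bundle of rank $2$ over a flat torus; in higher rank, add copies of the scalar Laplacian. Let $e_{ij}$, $i,j\in\{0,1\}$, be the matrix units, let $u=r_0e_{00}+r_1e_{11}$ be constant, and let
\[
-P=u\,\partial^2+(\epsilon_1e_{01}+\epsilon_2e_{10})\,\partial_1+z\,e_{00}+(\epsilon_3+\epsilon_4\,x^1)\,e_{01},
\]
where $x^1$ stands for a periodic function equal to the first coordinate near $0$. For this family, the entries at $0$ of a factorizable sum are polynomials in $z$ and the $\epsilon_i$, whose coefficients have finite rank. We compute some coefficients by Theorem \ref{main} i) and \eqref{repeat}, omitting the factor $(4\pi)^{-d/2}$. The letters are
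\[
P_1=(\epsilon_1e_{01}+\epsilon_2e_{10})\,\partial_1,\qquad P_2=z\,e_{00}+\epsilon_3e_{01},\qquad P_3=\epsilon_4\,x^1e_{01}.
\]

\emph{(d) $a_{2m}(1,P)$ is not factorizable when $d$ is odd or $2m>d$.} Take $\epsilon_3=\epsilon_4=0$, so that all coefficients of $P$ are constant. Consider the coefficient of $\epsilon_1\epsilon_2z^{m-1}$ in $\tr\calR_{2m}$. The words involved have $m+1$ letters and a single pair, of value $-\frac12$. Their spectral function is $I_{\alpha,m+1}$ with $\alpha=d/2+1$. Those with nonzero trace are:
\begin{itemize}
\item the $m$ words $e_{00}^{\ot i}\ot e_{01}\ot e_{10}\ot e_{00}^{\ot(m-1-i)}$, for each of which $I_{\alpha,m+1}=\Phi_{m,\alpha}/m!$;
\item the word $e_{10}\ot e_{00}^{\ot(m-1)}\ot e_{01}$, for which $I_{\alpha,m+1}=(\Phi_{m-1,\alpha}-\Phi_{m,\alpha})/(m-1)!$.
\end{itemize}
The coefficient is therefore $-\Phi_{m-1,\,d/2+1}\big/\big(2\,(m-1)!\big)$. By Lemma \ref{lem-rank}, it has finite rank only if $d$ is even and $2m\le d$.

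\emph{(e) $\tr\calR_{2m}$ is not factorizable when $d=2m\ge4$.} Consider the coefficient of $\epsilon_2\epsilon_4z^{m-2}$ in $\tr\calR_{2m}(0)$, and write $C=sr_0+(1-s)r_1$. The words with nonzero trace are:
\begin{itemize}
\item $e_{00}^{\ot i}\ot x^1e_{01}\ot e_{10}\partial_1\ot e_{00}^{\ot(m-2-i)}$ for $0\le i\le m-2$. The pair has value $-(t_0+\dots+t_i)$, so this word contributes $-(i+1)\,r_0\,\Phi_{m,m+1}/m!$;
\item $e_{10}\partial_1\ot e_{00}^{\ot(m-2)}\ot x^1e_{01}$. The pair has value $t_m$, so this word contributes $\frac{r_1}{2(m-2)!}\int_0^1\dd s\;s^{m-2}(1-s)^2\,C^{-m-1}$.
\end{itemize}
Since $r_1(1-s)^2-r_0s^2=(1-s)\,C-r_0s$, the sum is
\[
\frac1{2(m-2)!}\int_0^1\dd s\;s^{m-2}\,\frac{r_1(1-s)^2-r_0s^2}{C^{m+1}}
=\frac{\Phi_{m-2,m}-\Phi_{m-1,m}-r_0\,\Phi_{m-1,m+1}}{2(m-2)!}.
\]
By Lemma \ref{lem-rank}, the first and third terms have finite rank and the second does not.

\emph{(f) $\calR_2$ is not factorizable when $d=2$.} The coefficient of $\epsilon_3$ in $\calR_2(0)$ is $\Phi_{0,1}\,e_{01}$, and $\Phi_{0,1}$ does not have finite rank.
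\end{proof}

\section{Conclusion}

For a leading symbol $|\xi|_g^2\,u$, every heat coefficient is a finite sum of integrals over simplices. The integrands are explicit polynomials, independent of the dimension, multiplied by derivatives of the single function $y^{d/2-m-1}$. Theorem \ref{thm-fact} says exactly when these integrals can be traded for finitely many functions of $u$. For a general positive leading symbol the formulae are still closed, but they contain either an integral over the sphere or a limit. We have not treated manifolds with boundary or noncommutative tori. The identity \eqref{idea} makes sense in both settings, and it would be natural to use it there.

\end{document}
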